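\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\res}[1]{\overline{#1}}
\newcommand{\pf}{\operatorname{pf}\!\int}
\newcommand{\one}{\mathbf{1}}

\title[Ramified zeta integrals and Fubini's theorem]{Ramified zeta integrals and Fubini's theorem on valuation fields over local fields}
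\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the translation-invariant integral of Fesenko and Morrow on a valuation field whose residue field is local. On a higher dimensional local field of any characteristic, the extended integral satisfies Tate's local functional equation for all test functions and all continuous characters, however ramified. In dimension two this gives a functional equation for every quasi-character of the topological $K_2$. We also evaluate repeated integrals after an arbitrary polynomial change of two variables, which decides Morrow's Fubini conjecture for the extended integral. In three variables, no extension compatible with scaling satisfies Fubini's theorem.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $F$ be a valued field whose residue field $K$ is a local field. Fesenko \cite{F1,F2} constructed an invariant measure on such fields when they are higher dimensional local fields, with a view to carrying Tate's thesis over to arithmetic surfaces. Morrow \cite{M1} treated general value groups. He proved that the lifts of Haar integrable functions from $K$, multiplied by additive characters, span a space $\calL(F,\psi)$ with a translation-invariant integral, and he established Fourier inversion on its Schwartz--Bruhat subspace $\calS(F,\psi)$.

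The space $\calL(F,\psi)$ is too small for two of its intended uses, and both are raised as problems in \cite[\S8]{M1}.

The first concerns zeta integrals. In \cite[\S5]{M1} they are continued only for characters lifted from $K^\times$ and only for part of $\calS(F,\psi)$, and there is no functional equation. The two-dimensional functional equation \cite[Proposition 7.3]{M1} requires both the character and the function to be lifted from $K$. Fesenko's proof in \cite{F1} applies when the functions involved are integrable, which is the point at issue for ramified characters.

The second concerns Fubini's theorem. Morrow proved it for linear changes of variables \cite{M2}. In \cite{M3} he studied the conjecture that it holds for $f^0(x,y-t^{r}h(x))$ over a two-dimensional local field, where $h$ is an integral polynomial with non-constant reduction. He proved this for $r\ge0$, and showed that for $r=-1$ it holds or fails according as $\res h$ is separable or not. For $r<-1$ the inner integral can leave his space, and he suggested that the space be enlarged.

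Later constructions, such as those of Waller \cite{Wa} and of Ma and Zhu \cite{MZ}, give measures on algebraic groups. The Jacobian formula of \cite{MZ} concerns sufficiently small balls. Hrushovski and Kazhdan \cite{HK} have a general theory for definable sets in residue characteristic zero, with values in Grothendieck semirings; see \cite{Y} for its Fourier transform. To our knowledge both problems have remained open for the Fesenko--Morrow integral.

We solve them with a single extension of the integral, constructed in section \ref{sec:int}. It is a sum of local terms read directly from the function, so no linear independence argument is needed.

In section \ref{sec:zeta} we continue the zeta integral of every function in $\calS(F,\psi)$ against characters of arbitrary level $m$. We prove the functional equation for all $m$ on a higher local field, and for $m\in2\Gamma$ on an arbitrary $F$ with value group $\Gamma$. For a wildly ramified character the epsilon factor is
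\[\ep(\w,s)=\iota^{-1}\,\psi(c)\,\w(c_0)^{-1}\,|c_0|^{1/2-s}\,X^{m/2},\]
where $\w(1+z)=\psi(cz)$ for small $z$, $c_0$ is the unit part of $c$, and $\iota$ is a Weil index. Section \ref{sec:two} deduces the two-dimensional functional equation for every quasi-character of $K_2^t(F)$.

In section \ref{sec:fub} we evaluate the repeated integral of a lifted Schwartz--Bruhat function after any polynomial automorphism of the plane, over any higher local field. Fubini's theorem always holds if $\operatorname{char}K=0$. In characteristic $p$, inseparability of the reduction is the only obstruction. The restriction to two variables cannot be removed.

Several ideas are borrowed. The regularisation on $K$ is a form of Hadamard's finite part, and it makes precise the principal values proposed in \cite[Examples 5.5, 5.6]{M1}. Summing over balls resembles summing over the components of a weak N\'eron model \cite{LS}. The epsilon factor is the analogue of Lamprecht's stationary phase formula for a local field (see \cite{T2}). Lemma \ref{lem:coord}(ii) is a version of Furter's description \cite{Fu} of limits of coordinates over $\C$.

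\subsection*{Notation}

The valuation is $\nu:F^\times\to\Gamma$, with ring of integers $\OO$, maximal ideal $\mm$ and residue map $x\mapsto\res x$. We fix a splitting $t:\Gamma\to F^\times$ and put $\eta(x)=\res{x\,t(-\nu(x))}$. Unlike \cite{M1}, we do not ask that $\Gamma$ have a least positive element. We write $x\sim y$ if $x\in y(1+\mm)$, and put $\bb_n=\{z:2\nu(z)>n\}$ for $n\in\Gamma$.

Let $R$ be the fraction field of the complex group algebra of $\frac12\Gamma$, whose basis is written $X^\g$. Put $|x|=|\eta(x)|X^{\nu(x)}$; its square root lies in $R$.

Fix a unitary character $\psi$ of $F$ which is trivial on $\mm$ and induces a non-trivial continuous character $\res\psi$ of $K$. Put $\psi_b(x)=\psi(bx)$, and give $K$ the self-dual measure.

A \emph{ball} of height $\g$ is a set $a+t(\g)\OO$. Its \emph{classes} are the cosets $a+t(\g)(x+\mm)$, indexed by $\res x\in K$. The lift $g^{a,\g}$ of a function $g$ on $K$ vanishes off this ball and takes the value $g(u)$ on the class $u$. For $f$ on $K^n$, $f^0$ denotes the lift to $\OO^n$, extended by zero. The $R$-spaces $\calL(F,\psi)$ and $\calS(F,\psi)$ are spanned by the $g^{a,\g}\psi_b$ with $g$ integrable, respectively Schwartz--Bruhat.

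A \emph{higher local field} is a field $F=F_d$, $d\ge2$, where $F_i$ is complete and discretely valued with residue field $F_{i-1}$, and $F_1=K$ may be archimedean. Then $\Gamma=\mathbb Z^{d-1}$, with coordinates numbered $2,\dots,d$ and the last dominant, and $t$ is given by local parameters $t_2,\dots,t_d$. Let $t_1$ lift a prime of $K$, or be $1/2$ if $K$ is archimedean. Let $\OO'$ be the discrete valuation ring of $F$. We use two standard properties of the higher topology \cite{Z}.
\begin{enumerate}
\item[(T1)] The null sequences form an $F$-vector space. They include the $(t_i^N)_N$ and all $t_d$-adically null sequences.
\item[(T2)] The null sequences of $F_{d-1}$ are the reductions of the null sequences in $\OO'$.
\end{enumerate}
On such a field, continuous means sequentially continuous, and $\psi$ is chosen continuous, as in \cite[\S3]{F1}.

\section{Integration on $F$}\label{sec:int}

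\subsection{Means and finite parts}

An \emph{averaging operator} for an abelian group is a finite complex linear combination of translations whose coefficients have sum $1$.

\begin{definition}
An $R$-valued function $f$ on a coset of an abelian group has \emph{mean} $r$ if $Df$ is the constant $r$ for some averaging operator $D$. A function $A:K^\times\to\C$ has \emph{generalised limit} $r$ if $DA(\epsilon)\to r$ as $\epsilon\to0$, for some averaging operator $D$ of $K^\times$.

A \emph{cutoff} is a smooth compactly supported function $\varphi$ on $K$ with $\varphi(0)=1$. Let $\calE$ consist of the locally integrable $g$ on $K$ such that
\[\epsilon\mapsto\int g(u)\varphi(\epsilon(u-a))\,du\]
has a generalised limit, the same for all cutoffs $\varphi$ and all $a\in K$. This limit is the \emph{finite part} $\pf g$.
\end{definition}

Averaging operators commute and fix constants, so means and generalised limits are unique and linear. An eigenfunction of a translation, with eigenvalue other than $1$, is killed by an averaging operator. The following lemma is proved in the appendix.

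\begin{lemma}\label{lem:pf}
\mbox{}
\begin{enumerate}
\item[(i)] The finite part is a linear extension of the Haar integral. The space $\calE$ is stable under affine substitutions, and $\pf g(\alpha u+\beta)=|\alpha|^{-1}\pf g$.
\item[(ii)] If $g$ is locally integrable, of polynomial growth at infinity, and the distribution $\hat g$ is a continuous function near $0$, then $\pf g=\hat g(0)$.
\item[(iii)] Every additive character, including $1$, has finite part $0$. So does $\w(u)|u|^{-1}$ for a quasi-character $\w$ of positive exponent, provided, when $K$ is archimedean, that $\w$ is not a polynomial function on the real vector space $K$.
\item[(iv)] Let $g\in\calS(K)$, and let $H\in K[x,y]$ have positive degree and constant leading coefficient in $y$. For each cutoff $\varphi$, the integral $\iint g(x)\varphi(\epsilon H(x,y))\,dx\,dy$ converges absolutely and has generalised limit $0$.
\end{enumerate}
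\end{lemma}

\subsection{Local terms}

\begin{definition}
Let $f:F\to R$, and let $J$ be a ball of height $\g$. Suppose that $f$ has a mean $f_J(u)$ on the class $u$ of $J$ for almost all $u$, and that this \emph{density} $f_J$ lies in $\calE\otimes_\C R$. The \emph{term of $f$ at $J$} is then $X^\g\pf f_J$. We call $f$ \emph{flat} if it is constant on almost every class of every ball.
\end{definition}

By lemma \ref{lem:pf}(i), the term does not depend on the choice of centre.

A Gaussian $\psi(\alpha z^2/2)$ ought to have an integral of size $|\alpha|^{-1/2}$, carried by a ball of height $-\nu(\alpha)/2$. When $\nu(\alpha)\notin2\Gamma$ there is no such ball. On a higher local field we can recover the missing contribution from the oscillation of the function just outside it.

So let $F$ be a higher local field and $n\in\Gamma\setminus2\Gamma$. Let $i$ be the index of the last odd coordinate of $n$. An \emph{approach sequence} for $n$ is a sequence
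\[z_N=\beta\,t_{i-1}^N,\qquad \nu(\beta)=\lfloor n/2\rfloor,\]
the integer part being taken in each coordinate. It is a null sequence, and the lexicographic order gives:
\begin{enumerate}
\item[(A1)] the $z_N$ are non-zero and pairwise distinct modulo $\bb_n$;
\item[(A2)] if $z\notin\bb_n$, then $z_N/z\in\OO$ for large $N$, and its residue tends to $0$.
\end{enumerate}
For $\xi\in F^\times$, let $f[x,\xi]$ be the mean of $y\mapsto f(x+y)\psi(-\xi y)$ on $\xi^{-1}\OO$, when it exists. It depends only on the $\sim$-class of $\xi$.

\begin{definition}
Let $B$ be a coset of $\bb_n$. For $x_0\in B$ and an approach sequence, put $x_N=x_0+z_N$ and consider
\begin{equation}\label{eq:gauss}
\sum_\alpha|\alpha|^{-1/2}f[x_N,\alpha z_N].
\end{equation}
Here $\alpha$ runs over the $\sim$-classes with $\nu(\alpha)=-n$ and $|\eta(\alpha)|\le L$. We say that $f$ has \emph{Gaussian term} $r$ at $(n,B)$ if the following holds for every $x_0\in B$, every sufficiently large $L$, and every $\beta$ with $\eta(\beta)$ outside some null set. For large $N$ the means in \eqref{eq:gauss} exist and only finitely many are non-zero, and the sum tends to $r$ within a finite-dimensional complex subspace of $R$.
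\end{definition}

The range of summation has the following consequence.
\begin{enumerate}
\item[(A3)] Let $\alpha_N=\lambda z_N^{-k}e_N$, where $\lambda\in F^\times$, $k\ge1$, and the $e_N$ are units whose residues tend to $1$. Then $\alpha_N$ is outside the range of \eqref{eq:gauss} for large $N$.
\end{enumerate}
Indeed, either the $\nu(\alpha_N)$ are distinct or $|\eta(\alpha_N)|\to\infty$.

\begin{definition}
Let $\calI(F)$ be the space of $f:F\to R$ which have a term at every ball and, if $F$ is a higher local field, a Gaussian term at every $(n,B)$, only finitely many of all these terms being non-zero. Their sum is $\int^Ff(x)\,dx$.
\end{definition}

Let $C$ be a coset of an $\OO$-submodule $M$ of $F$. We say that $f$ has \emph{frequency} $\xi\in F$ on $C$ if
\[f(x+y)=f(x)\psi(\xi y)\qquad\text{for all $x\in C$ and all $y\in M$ with $\xi y\in\OO$.}\]

\begin{lemma}\label{lem:freq}
\mbox{}
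\begin{enumerate}
\item[(i)] Suppose $f$ has frequency $\xi$ on $C$. If $\xi M\subseteq\mm$ then $f$ is constant on $C$, and otherwise its mean there is $0$. If $x\in C$ and $\xi_1^{-1}\in M$, then $f[x,\xi_1]$ is $f(x)$ when $\xi\sim\xi_1$, and $0$ otherwise.
\item[(ii)] All Gaussian terms of a flat function are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\xi M\not\subseteq\mm$, then $M\supseteq\xi^{-1}\OO$, and translation by a suitable $y\in\xi^{-1}\OO$ multiplies $f$ by $\psi(\xi y)\ne1$. If $\xi/\xi_1\notin\OO$, the same $y$ lies in $\xi_1^{-1}\mm$ and shows that $f[x,\xi_1]=0$. If $\xi/\xi_1\in\OO$, then $f[x,\xi_1]$ is $f(x)$ times the mean of the character $\psi_{\xi-\xi_1}$ of $\xi_1^{-1}\OO$.

(ii) Since $\alpha z_N^2\notin\OO$, the means in \eqref{eq:gauss} are taken within $x_N+z_N\mm$. This is the class $\eta(\beta)\eta(t_{i-1})^N$ of the ball $x_0+z_N\OO$. For almost all $\eta(\beta)$, the function is constant on each of these countably many classes. Apply (i) with $\xi=0$.
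\end{proof}

\begin{theorem}\label{thm:int}
The functional $\int^F$ is $R$-linear on $\calI(F)$. This space is stable under affine substitutions, and
\begin{equation}\label{eq:affine}
\int^Ff(\lambda x+e)\,dx=|\lambda|^{-1}\int^Ff(x)\,dx\qquad(\lambda\in F^\times,\ e\in F).
\end{equation}
It contains $\calL(F,\psi)$, on which $\int^F$ is the integral of \cite[Proposition 3.7]{M1}.
\end{theorem}

\begin{proof}
Each term is linear in $f$. Put $f'(x)=f(\lambda x+e)$. By lemma \ref{lem:pf}(i), the term of $f'$ at $J$ is $|\lambda|^{-1}$ times the term of $f$ at $\lambda J+e$. Also $f'[x,\xi]=f[\lambda x+e,\xi/\lambda]$. Replacing $z_N$ by $\lambda z_N$ and $\alpha$ by $\alpha\lambda^{-2}$, we see that the Gaussian term of $f'$ at $(n,B)$ is $|\lambda|^{-1}$ times that of $f$ at $(n+2\nu(\lambda),\lambda B+e)$. This proves \eqref{eq:affine}.

Now let $f=g^{a,\g}\psi_b$ with $g$ integrable, and put $I=a+t(\g)\OO$. If $J\not\subseteq I$, then $f$ vanishes on all but one class of $J$. Let $J\subseteq I$ have height $\delta$. On each class $f$ has frequency $b$, so $f_J=0$ if $\nu(b)+\delta<0$. Otherwise $f_J$ is a multiple of a character, unless $J=I$. Thus only $I$ can have a non-zero term.

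For the Gaussian terms, (A1) shows that $x_N+\bb_n$ does not contain $a$ when $N$ is large. Then $g^{a,\g}$ is constant on this coset, and $f$ has frequency $b$ there. Only $\alpha\sim b/z_N$ can contribute to \eqref{eq:gauss}, and it is excluded by (A3). Hence
\begin{equation}\label{eq:basic}
\int^Fg^{a,\g}\psi_b=\begin{cases}X^\g\psi(ab)\,\hat g(\res{b\,t(\g)})&\text{if }\nu(b)\ge-\g,\\0&\text{otherwise,}\end{cases}
\end{equation}
and these are the values assigned in \cite{M1}.
\end{proof}

In particular \eqref{eq:basic} gives the formula of \cite[Proposition 3.11]{M1} for the Fourier transform $\hat f(x)=\int^Ff\psi_x$:
\begin{equation}\label{eq:fourier}
\widehat{g^{a,\g}\psi_b}=\psi(ab)X^\g\,\hat g^{-b,-\g}\psi_a.
\end{equation}

\section{Local zeta integrals}\label{sec:zeta}

\subsection{Admissible characters}

\begin{definition}
A homomorphism $\w:\OO^\times\to\C^\times$ is \emph{tame}, or of level $0$, if it is lifted from a quasi-character of $K^\times$. It is \emph{wild of level $m>0$} if there is $c\in F$ with $\nu(c)=-m$ such that:
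\begin{enumerate}
\item[(i)] the function $Q(z)=\w(1+z)\psi(-cz)$ equals $1$ on $\bb_m$;
\item[(ii)] if $m\in2\Gamma$, the function $\kappa(\res z)=Q(t(m/2)z)$, $z\in\OO$, is continuous and of modulus one on $K$.
\end{enumerate}
We call $\w$ \emph{admissible} if it is tame or wild and, when $F$ is a higher local field, continuous.
\end{definition}

Put $c_0=c\,t(m)$. Comparing $(1+z)(1+z')$ with $1+z+z'$, we see from (i) that $Q(z+z')=Q(z)Q(z')\psi(-czz')$ on $t(m/2)\OO$. So $\kappa$ is well defined and
\begin{equation}\label{eq:second}
\kappa(u+v)=\kappa(u)\kappa(v)\res\psi(-\res c_0uv).
\end{equation}
By Weil's theorem on non-degenerate characters of the second degree \cite[Th\'eor\`eme 2]{We}, there is a complex number $\iota$ of modulus one such that, as distributions,
\begin{equation}\label{eq:weil}
\hat\kappa(-\res c_0u)=\iota\,|c_0|^{-1/2}\kappa(u)^{-1}.
\end{equation}
If $m\notin2\Gamma$ we put $\iota=1$. Passing to $\w^{-1}$ replaces $c,\kappa,\iota$ by $-c,\kappa^{-1},\iota^{-1}$. A tame twist changes none of them.

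\begin{lemma}\label{lem:adm}
On a higher local field, every continuous homomorphism $\w:\OO^\times\to\C^\times$ is admissible, provided that it is unitary on $1+\mm$ when $K$ is archimedean.
\end{lemma}

\begin{proof}
We first claim that a continuous character $\phi$ of an $\OO$-submodule $M\subseteq F$, unitary if $K$ is archimedean, is the restriction of some $\psi_c$. For $d=1$ this is the self-duality of $K$, and we use induction on $d$. As $\C^\times$ has no small subgroups, (T1) shows that $\phi$ is trivial on $M\cap t_d^{k+1}\OO'$ for some $k$. The quotient of $M\cap t_d^k\OO'$ by this group is a submodule of $F_{d-1}$, on which $\phi$ is continuous by (T2). Hence $\phi=\psi_{c_k}$ on $M\cap t_d^k\OO'$ for some $c_k\in t_d^{-k}\OO'$. Divide by $\psi_{c_k}$ and repeat with $k-1,k-2,\dots$. The sum $c=\sum_{l\le k}c_l$ converges and proves the claim.

If $\w$ is trivial on $1+\mm$, it is tame by (T2). Otherwise there is a largest $m>0$ such that $\w$ is non-trivial on $1+t(m)\OO$. To see this, let $k\ge0$ be least such that $\w$ is trivial on $1+t_d^{k+1}\OO'$. If $k=0$, pass to $F_{d-1}$ and use induction. If $k>0$, then $\w(1+z)$ is a character of $t_d^k\OO'$, equal to some $\psi_{c'}$, and $m=-\nu(c')$.

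Now $\w(1+z)$ is a character of $\bb_m$, and the claim supplies $c$. If $m\in2\Gamma$, then $\kappa$ is continuous at $0$ by (T2), and everywhere by \eqref{eq:second}. Its modulus is a continuous homomorphism $K\to\mathbb R_{>0}$, which is trivial by hypothesis or because $K$ is non-archimedean.
\end{proof}

\subsection{Analytic continuation and functional equation}

As in \cite[Definition 5.1]{M1}, put
\[\zeta(f,\w,s)=\int^Ff(x)\,\w(x)\,|x|^{s-1}\,\one_{\OO^\times}(x)\,dx.\]
For tame $\w$, let $L(\w,s)$ and $\ep(\w,s)$ be the factors of the corresponding quasi-character of $K^\times$, normalised as in \cite[\S5]{M1}. For wild $\w$, put
\[L(\w,s)=1,\qquad \ep(\w,s)=\iota^{-1}\psi(c)\,\w(c_0)^{-1}|c_0|^{1/2-s}X^{m/2}.\]
Write $f_m(x)=f(t(-m)x)$. Thus $\hat f_m=(\hat f)_m$ is the Fourier transform for an additive character whose conductor matches that of $\w$, as in a classical Gauss sum. An $R$-valued entire function means a finite $R$-linear combination of entire functions.

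\begin{theorem}\label{thm:zeta}
Let $\w$ be admissible of level $m$, and let $f\in\calS(F,\psi)$.
\begin{enumerate}
\item[(AC)] The integral $\zeta(f,\w,s)$ is defined when $\operatorname{Re}(s)$ is large, apart from a discrete set of $s$ if $K$ is archimedean. The quotient $\zeta(f,\w,s)/L(\w,s)$ extends to an entire function $Z(f,\w,s)$.
\item[(L)] For a suitable $f$, this entire function is identically $1$.
\item[(FE)] If $F$ is a higher local field, or if $m\in2\Gamma$, then
\[Z(\hat f_m,\w^{-1},1-s)=\ep(\w,s)\,Z(f,\w,s).\]
\end{enumerate}
\end{theorem}

It suffices to take $f=g^{a,\g}\psi_b$. Put $I=a+t(\g)\OO$ and $\w_s=\w|\cdot|^s$. At the cost of changing $g$, we may alter $a$ modulo $t(\g)\OO$ and $b$ modulo $t(-\g)\OO$.

\begin{proof}[Proof for tame $\w$]
Write Tate's functional equation \cite{T1} on $K$ as
\[\zeta_K(\hat g,\w,s)=\rho(\w,s)\,\zeta_K(g,\w^{-1},1-s).\]
Then $\rho(\w,s)/L(\w,s)$ is entire and $\rho(\w,s)\rho(\w^{-1},1-s)=\w(-1)$. Moreover the Fourier transform of $\w_s|\cdot|^{-1}$ equals $\rho(\w,s)\w_s^{-1}$ away from $0$.

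The factor $\w_s|\cdot|^{-1}\one_{\OO^\times}$ is constant on $\sim$-classes. So the proof of theorem \ref{thm:int} shows that the Gaussian terms of the integrand vanish, and that only the balls $I$ and $\OO$ can contribute. If $I\supsetneq\OO$, we may take $a=0$. The density at $\OO$ is then $g(0)\res\psi(\res bu)\w_s(u)|u|^{-1}$ if $b\in\OO$, and $0$ if not. Using lemma \ref{lem:pf}(ii) and (iii) in this case, we obtain
\begin{equation}\label{eq:tame}
\zeta(f,\w,s)=\begin{cases}
X^\g\,\w_s(a)|a|^{-1}\,\hat g(0)&\g>0,\ a\in\OO^\times,\ b=0,\\
\zeta_K(g,\w,s)&\g=0,\ a=b=0,\\
g(0)\,\w_s(b)^{-1}\rho(\w,s)&\g<0,\ a=0,\ b\in\OO^\times.
\end{cases}
\end{equation}
The integral is $0$ whenever $f$ cannot be brought into one of these forms. This proves (AC) and (L).

By \eqref{eq:fourier}, the Fourier transform preserves the second form and interchanges the other two. In each case \eqref{eq:tame} gives $\zeta(\hat f,\w,s)=\rho(\w,s)\zeta(f,\w^{-1},1-s)$; in the third one uses the product formula for $\rho$. This is (FE).
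\end{proof}

\begin{proof}[Proof for wild $\w$]
On $\OO^\times$ put $\theta(x)=\psi(bx)\w_s(x)|x|^{-1}$ and $\xi(x)=b+c/x$. The integrand is $h=g^{a,\g}\theta\one_{\OO^\times}$, and
\begin{equation}\label{eq:taylor}
\theta(x+y)=\theta(x)\,\psi(\xi(x)y)\,Q(y/x)\qquad(x\in\OO^\times,\ y\in\mm).
\end{equation}
When $b\ne0$, let $x_*=-c/b$ be the stationary point.

\emph{Step 1: frequencies.} Let $C=x+M\subseteq\OO^\times$ be a coset of an ideal, not containing $x_*$. We claim that $\theta$ has frequency $\xi(x)$ on $C$. Since $\xi=(bx+c)/x$, we have $\xi(x')\sim\xi(x)$ for all $x'\in C$. Now $\xi(x+y)-\xi(x)$ is a unit multiple of $cy$, so $cy\in\xi(x)\mm$ for $y\in M$. If also $\xi(x)y\in\OO$, then $cy^2\in\mm$, that is, $y\in\bb_m$. The claim follows from \eqref{eq:taylor}.

\emph{Step 2: balls.} Only a ball $J=x_0+t(\delta)\OO\subseteq I$ with $J=\OO$ or $J\subseteq\OO^\times$ can have non-zero density. On all but finitely many of its classes,
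\[\nu(\xi(x))=\min\bigl(\nu(bx_0+c),\ \nu(b)+\delta\bigr).\]
By step 1 and lemma \ref{lem:freq}, $h_J=0$ unless $\nu(bx_0+c)\ge-\delta$ and $\nu(b)\ge-2\delta$. These inequalities force $2\delta\ge m$, so $J\subseteq\OO^\times$. The density can now be read from \eqref{eq:taylor}. If $2\delta>m$ and $J\ne I$, it is a multiple of a character, and the term is $0$. If $2\delta=m$, the inequalities give $\nu(b)=-m$ and $J=x_*+t(m/2)\OO$.

\emph{Step 3: Gaussian terms.} Let $F$ be a higher local field, and fix $(n,B)$. For large $N$ the coset $x_N+\bb_n$ avoids $0$, $a$ and $x_*$. By step 1, either $h$ vanishes on it or $h$ has frequency $\xi(x_N)$ there. So \eqref{eq:gauss} has at most one non-zero summand, namely $|\alpha_N|^{-1/2}h(x_N)$ with
\[\alpha_N=\frac{bx_N+c}{x_Nz_N}.\]
For $e\in B$ we have $x_N-e\sim z_N$. For $e\notin B$, (A2) shows that $(x_N-e)/(x_0-e)$ is eventually a unit, with residue tending to $1$. Hence (A3) excludes $\alpha_N$ unless $B$ contains $x_*$ but not $0$.

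In that case $\alpha_N\sim b/x_N$, and a non-zero contribution requires $x_*\in\OO^\times$ and $n=m$. Continuity and \eqref{eq:taylor} give $\theta(x_N)\to\theta(x_0)=\theta(x_*)$. If $2\g>m$, then $x_N\notin I$ for large $N$, by (A1). If $2\g<m$, then $g^{a,\g}(x_N)\to g^{a,\g}(x_*)$, by (A2). So there is at most one non-zero Gaussian term. It requires $m\notin2\Gamma$, $2\g<m$ and $x_*\in I\cap\OO^\times$, and it equals $h(x_*)\,|x_*|\,|c|^{-1/2}$.

\emph{Step 4: the value.} Call $f$ \emph{resonant} if there are a unit $x\in I$ and an element $y\in b+t(-\g)\OO$ with $xy=-c$. By steps 2 and 3, $\zeta(f,\w,s)=0$ if $f$ is not resonant. If it is, we may assume that $a\in\OO^\times$ and $b=-c/a$, so that $x_*=a$. Then $\zeta(f,\w,s)=\w_s(a)|a|^{-1}\psi(-c)\,T$, where
\begin{equation}\label{eq:wild}
T=\begin{cases}
X^\g\,\hat g(0)&2\g>m,\\
X^\g\int g(u)\kappa(u/\res a)\,du&2\g=m,\\
g(0)\,|a|\,\iota\,|c|^{-1/2}&2\g<m.
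\end{cases}
\end{equation}
For $m\in2\Gamma$, the last line is the term at $a+t(m/2)\OO$, computed by \eqref{eq:weil} and lemma \ref{lem:pf}(ii). For $m\notin2\Gamma$ it is the Gaussian term, and it is to be replaced by $0$ if $F$ is not a higher local field. This proves (AC). For (L), take a multiple of $g^{1,m}\psi_{-c}$ with $\hat g(0)\ne0$.

\emph{Step 5: the functional equation.} By \eqref{eq:fourier},
\[\hat f_m=\psi(ab)X^\g\,\hat g^{a',m-\g}\psi_{b'},\qquad a'=-b\,t(m),\quad b'=a\,t(-m).\]
The substitution $(x,y)\mapsto(-y\,t(m),x\,t(-m))$ shows that $\hat f_m$ is resonant for $\w^{-1}$ exactly when $f$ is resonant for $\w$. So we may assume $ab=-c$ with $a$ a unit. Then $a'=c_0/a$ and $a'b'=c$, and step 4 gives
\[\zeta(\hat f_m,\w^{-1},1-s)=\w_s(a')^{-1}X^\g\,T',\]
where $T'$ is \eqref{eq:wild} for the data $\hat g,a',m-\g,\w^{-1}$. Thus (FE) amounts to
\[X^\g\,T'=|a'|\,\iota^{-1}|c|^{-1/2}\,T.\]
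For $2\g>m$ this is immediate. For $2\g<m$ both sides equal $X^mg(0)$, by Fourier inversion on $K$. For $2\g=m$ it is the identity
\[\int\hat g(v)\,\kappa(v/\res{a'})^{-1}\,dv=|a'|\,\iota^{-1}|c_0|^{-1/2}\int g(u)\,\kappa(u/\res a)\,du,\]
which follows from the complex conjugate of \eqref{eq:weil}.
\end{proof}

\begin{remark}
The third line of \eqref{eq:tame} is the case left unresolved in \cite[Remark 5.4]{M1}. The Gaussian terms cannot be dropped from the integral. Without them the last line of \eqref{eq:wild} would vanish for $m\notin2\Gamma$ while the first would not, and (FE) would fail.
\end{remark}

\section{Two dimensional zeta integrals}\label{sec:two}

Here $F$ is a non-archimedean two-dimensional local field, and $q$ is the size of the residue field of $K$. Let $w(x)$ be the valuation in $K$ of $\eta(x)$. We lift the transform of \cite[\S6]{M1}, which goes back to Weil and Fesenko, by setting
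\[\nabla x=t_1^{w(x)}x,\qquad Wf(x)=f\bigl(t_1^{-\lceil w(x)/2\rceil}x\bigr),\qquad f^*=\widehat{Wf}\circ\nabla,\]
with $\nabla0=0$ and $Wf(0)=f(0)$. Let $\calS_0$ be the span of the $g^{a,\g}$ with $g\in\calS(K)$.

The operator $W$ preserves $\calS_0$. Indeed $W(g^{0,\g})=(Wg)^{0,\g}$. If instead the ball of $f=g^{a,\g}$ avoids $0$, then $w$ has a constant value $k$ on it, and
\begin{equation}\label{eq:W}
Wf(x)=f(t_1^{-k}x)+f(t_1^{-k-1}x).
\end{equation}
So $f^*$ is defined on $\calS_0$, and $(g^0)^*=(g^*)^0$. On $F\times F$ we extend both the transform and the integral by tensor product.

Let $\chi$ be a quasi-character of $K_2^t(F)$, and let $\mathfrak t(x,y)=\{x,t_2\}+\{t_1,y\}$ for $x,y\in\OO^\times$. Then $\chi\circ\mathfrak t(x,y)=\w_1(x)\w_2(y)$. The $\w_i$ are continuous because the symbol is, so they are admissible by lemma \ref{lem:adm}. Let $m_1,m_2$ be their levels. The zeta integral of \cite{F1} and \cite[\S7]{M1} is
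\[\zeta(f,\chi,s)=\int^F\!\!\int^Ff(x,y)\,\chi(\mathfrak t(x,y))\,|xy|^{s-1}\,\one_{\OO^\times\times\OO^\times}(x,y)\,dx\,dy.\]
Put $Z(f,\chi,s)=\zeta(f,\chi,s)/(L(\w_1,s)L(\w_2,s))$ and $f_m^*(x,y)=f^*(t_2^{-m_1}x,t_2^{-m_2}y)$.

\begin{theorem}\label{thm:two}
Let $\chi$ be any quasi-character of $K_2^t(F)$, and let $f\in\calS_0\otimes\calS_0$.
\begin{enumerate}
\item[(AC2)] $Z(f,\chi,s)$ and $Z(f_m^*,\chi^{-1},s)$ are defined for large $\operatorname{Re}(s)$ and extend to entire functions.
\item[(L2)] $Z(f,\chi,s)$ is identically $1$ for a suitable $f$.
\item[(FE2)] There are factors $\ep_*(\w_i,s)\in R^\times q^{\mathbb Zs}$, independent of $f$, such that
\[Z(f_m^*,\chi^{-1},2-s)=\ep_*(\w_1,s)\,\ep_*(\w_2,s)\,Z(f,\chi,s).\]
\end{enumerate}
If $\w$ is wild and $\w(t_1)=1$, then $\ep_*(\w,s)=\ep(\w,0)\,q^{\lfloor w(c)/2\rfloor s}$.
\end{theorem}

When $m_1=m_2=0$ and $f$ is lifted from $K\times K$, this is \cite[Proposition 7.3]{M1}.

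\begin{proof}
It is enough to treat one variable and one character $\w$, of level $m$. After shifting $s$ we may assume $\w(t_1)=1$. Write $\zeta(f,\w;z)$ for the zeta integral as a function of $z=q^{-s}$. The functions used for (L) in theorem \ref{thm:zeta} may be taken in $\calS_0$, which gives (L2). We claim that
\begin{align}
\zeta(Wf,\w;z)&=(1+z)\,\zeta(f,\w;z^2)&&(f\in\calS_0),\label{eq:a}\\
\zeta(\phi\circ\nabla,\w;z^2)&=\tfrac12\bigl(\zeta(\phi,\w;z)+\zeta(\phi,\w;-z)\bigr)&&(\phi\in\calS(F,\psi))\label{eq:b}
\end{align}
for small $z$, the left side of \eqref{eq:b} being defined.

If the ball of $f$ avoids $0$, then \eqref{eq:a} follows from \eqref{eq:W} and \eqref{eq:affine}. If $f=g^{0,\g}$, both sides vanish unless $\w$ is tame and $\g=0$. In that case one applies \eqref{eq:W} to each shell of $K^\times$.

For \eqref{eq:b}, take $\phi=g^{a,\g}\psi_b$, and let $h_1,h_2$ be the integrands on the left and right. Put $U_k=\{x\in\OO^\times:w(x)=k\}$. Then $h_2$ is supported on the $U_{2k}$, and $h_1(x)=|t_1^k|\,h_2(t_1^kx)$ on $U_k$. So the terms of $h_1$ and $h_2$ at balls and cosets inside $\OO^\times$ correspond. Of the others, only the ball $\OO$ and the pair $(1,\mm)$ can contribute.

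At $(1,\mm)$ the Gaussian term of $h_2$ is $0$. For $h_1$, step 1 above shows that for large $N$ only $\alpha\sim(b\nabla x_N+c)/x_N^2$ can contribute to \eqref{eq:gauss}, where $c=0$ if $\w$ is tame. Here $|\eta(\alpha)|$ is bounded below and $h_1(x_N)\to0$ for small $z$. So this term is $0$ as well.

At $\OO$ both densities vanish if $\w$ is wild. If $\w$ is tame, the density of $\phi$ is a Schwartz--Bruhat function or a multiple of an additive character. For the trivial character both terms are $0$, by lemma \ref{lem:pf}(iii). In the remaining cases, note that for small $\epsilon$ the function $\varphi(\epsilon(u-a))=\varphi(\epsilon u)$ is invariant under a fixed open group of units. The cut-off integrals over the shells $w(u)=k$ therefore vanish for $k$ below a bound independent of $\epsilon$. Both finite parts are then convergent sums over shells, and they agree summand by summand. This proves \eqref{eq:b}.

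Write (FE) as $\zeta(\hat f_m,\w^{-1};q^{-1}z^{-1})=E(z)\,\zeta(f,\w;z)$, an identity of rational functions. Since $\nabla$ commutes with multiplication by $t_2$, \eqref{eq:b} and \eqref{eq:a} give
\[\zeta(f_m^*,\w^{-1};q^{-2}z^{-2})=\tfrac12\bigl((1+z)E(z)+(1-z)E(-z)\bigr)\,\zeta(f,\w;z^2).\]
Let $\ep(\w,s)=\ep_0z^{-k}$; for wild $\w$ we have $k=w(c)$. If $\w\ne1$, then $E(z)=\ep_0z^{-k}$, and the even part of $(1+z)E(z)$ is $\ep_0z^{-2\lfloor k/2\rfloor}$. If $\w=1$, then
\[(1+z)E(z)=\ep_0z^{-k}(1+q^{-1}z^{-1})\,\frac{1-z^2}{1-q^{-2}z^{-2}},\]
whose even part is a monomial times the last fraction. On putting $z^2=q^{-s}$, this fraction becomes $L(1,2-s)/L(1,s)$. This proves (FE2), and (AC2) follows from it and theorem \ref{thm:zeta}.
\end{proof}

\section{Non-linear change of variables and Fubini's theorem}\label{sec:fub}

In this section $F$ is a higher local field. An \emph{automorphism} of the plane is a pair $\Phi=(S,P)$ of polynomials with $F[S,P]=F[x,y]$. Its Jacobian $j$ lies in $F^\times$. Write
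\[P=P(0)+t(\delta)P_0,\qquad P_0\in\OO[x,y],\quad\res P_0\ne0,\]
and call $\Phi$ \emph{separable} if $d\res P_0\ne0$. This always holds when $\operatorname{char}K=0$.

\begin{theorem}\label{thm:fub}
For every automorphism $\Phi$ and every $f\in\calS(K^2)$, the following repeated integral exists, and
\[\int^F\Bigl(\int^Ff^0\bigl(\Phi^{-1}(s,p)\bigr)\,ds\Bigr)dp=\begin{cases}|j|\int_{K^2}f&\text{if $\Phi$ is separable,}\\0&\text{otherwise.}\end{cases}\]
\end{theorem}

Applying this to $(S,P)$ and to $(P,S)$ gives the following.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item[(i)] If $\operatorname{char}K=0$, the two repeated integrals agree on the span of the functions $f^0\circ\Phi^{-1}$. Their common value obeys the Jacobian formula for all automorphisms.
\item[(ii)] Let $h\in\OO[x]$ have non-constant reduction, and let $r\in\Gamma$. Both repeated integrals of $f^0(x,y-t(r)h(x))$ exist. They equal $\int f$, except that the $dx\,dy$ integral is $0$ when $r<0$ and $\res h{}'=0$.
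\end{enumerate}
\end{corollary}

Part (ii) decides the conjecture of \cite{M3}, for the extended integral, at every depth and in every characteristic.

\subsection{Negligible functions}

Let $\calN(K)$ consist of the locally integrable $g$ such that $\int g(u)\varphi(\epsilon H(u))\,du$ has generalised limit $0$, for all cutoffs $\varphi$ and all non-constant polynomials $H$. It contains the constants, by lemma \ref{lem:pf}(iv), and its elements have finite part $0$. Let $\calN(F)$ consist of the flat functions whose densities all lie in $\calN(K)\otimes R$. These belong to $\calI(F)$ and have integral $0$. We write $\equiv$ for congruence modulo $\calN$.

For a non-constant polynomial $H$ in one variable, over $K$ or $F$, put
\[H_*g(y)=\sum_{H(x)=y,\ H'(x)\ne0}g(x)\,|H'(x)|^{-1}.\]
Over $K$ we have $\int H_*g\cdot\phi=\int g\cdot(\phi\circ H)$ if $H'\ne0$, while $H_*g=0$ if $H'=0$. So $H_*$ preserves $\calN(K)$. The critical values of $H$ form a null set in $K$. This is clear if $H'\ne0$. Otherwise $H$ maps discs of radius $r$ in a compact set into discs of radius $O(r^2)$, so its whole image is null.

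Over $F$, say that $I=a+t(\g)\OO$ \emph{lies over} $J=b+t(\delta)\OO$ if $t(-\delta)(H(a+t(\g)T)-b)$ has coefficients in $\OO$ and non-constant reduction $H_I$. Each ball lies over exactly one ball.

\begin{lemma}\label{lem:push}
Only finitely many balls lie over a given $J$. The operator $H_*$ preserves $\calN(F)$. If $I$ lies over $J$ as above and $g\in L^1(K)$, then
\begin{equation}\label{eq:push}
H_*(X^{-\g}g^{a,\g})\equiv X^{-\delta}\bigl((H_I)_*g\bigr)^{b,\delta}.
\end{equation}
If $H'=0$, then $H(F)$ meets only a null set of classes of each ball.
\end{lemma}

\begin{proof}
Over an algebraic closure of $F$ the value group is divisible, so the preimage of $J$ is the disjoint union of the balls lying over it. Each contains a root of $H-b$, so they are finite in number. One which meets $F$ and has height in $\Gamma$ cuts out a ball of $F$ over $J$. The $F$-points of any other lie in a single class, which $H$ maps into a single class. So the balls of $F$ over $J$ contain the preimage of all but finitely many classes of $J$. If $H'=0$, then every $H_I'=0$, and the last assertion follows.

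Let $h$ be flat. Almost every $u\in K$ is a non-critical value of every $H_I$, and is such that $h$ is constant on each class $v$ of $I$ with $H_I(v)=u$. By Hensel's lemma, each point of the class $u$ has exactly one preimage in such a class $v$, and there $|H'|=X^{\delta-\g(I)}|H_I'(v)|$, where $\g(I)$ is the height. Hence $H_*h$ is flat, and
\[(H_*h)_J=\sum_{I\text{ over }J}X^{\g(I)-\delta}\,(H_I)_*h_I.\]
The remaining assertions follow, since a lift has constant density at every ball but its own.
\end{proof}

Next let $c:F\to F^n$ be a polynomial map and $f\in\calS(K^n)$. Call $I=a+t(\g)\OO$ \emph{active} for $c$ if $c(a+t(\g)T)$ has coefficients in $\OO$ and non-constant reduction $c_I$. An active ball lies over $\OO$ for some component of $c$, so there are only finitely many. The function $f^0\circ c$ is flat. Its density is the Schwartz--Bruhat function $f\circ c_I$ at an active ball, and is constant at any other. Therefore
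\begin{equation}\label{eq:curve}
\int^Ff^0(c(s))\,ds=\sum_{I\text{ active}}X^{\g(I)}\int f(c_I(u))\,du.
\end{equation}

\subsection{Coordinates}

Put $\pi=t_d$ and $E=F_{d-1}$, and denote the reduction $\OO'\to E$ by a tilde.

\begin{lemma}\label{lem:coord}
Let $(S,P)$ be an automorphism.
\begin{enumerate}
\item[(i)] Over any field $k$, if $P\notin k[x]$, then $P$ has constant leading coefficient in $y$.
\item[(ii)] If $P\in\OO'[x,y]$, there is an automorphism $\sigma$ of the plane over $\OO'$, with Jacobian $1$, such that the reduction of $P\circ\sigma$ lies in $E[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L=k(P)$. Then $x$ is a non-constant element of $L[x,y]=L[S]$, so $y$ is integral over $L[x]$. Its monic minimal polynomial divides the irreducible polynomial $P(x,Y)-P$ in $L[x][Y]$. So the two differ by a factor in $L^\times$.

(ii) The formula $T\cdot z=\Phi^{-1}(\Phi(z)+(T,0))$ defines a non-trivial action of $\mathbb G_a$ on the plane which fixes $P$. Replace $T$ by $\pi^eT$, where $e\in\mathbb Q$ is least such that all coefficients become integral. Adjoining a root of $\pi$ leaves the residue field unchanged. Reduction therefore gives a non-trivial action of $\mathbb G_a$ on the plane over $E$ which fixes $\tilde P$.

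By the theorem of Rentschler, Miyanishi and Kojima \cite[Theorem 1.1]{Ku}, valid over any field, the ring of invariants of such an action is generated by one component of an automorphism. By the Jung--van der Kulk theorem, this automorphism is a product of affine and triangular ones, so it lifts to $\OO'$. Scaling the first variable by a unit makes the Jacobian $1$.
\end{proof}

\subsection{The repeated integral}

For a function $h$ on $F^2$, put $\Lambda(h,\Phi)(p)=\int^Fh(\Phi^{-1}(s,p))\,ds$. Theorem \ref{thm:fub} follows from part (a) of the next proposition. For the induction we allow $F=K$, reading $f^0=f$, $\int^F=\pf$, $\delta=0$ and $g^{a,0}(u)=g(u-a)$.

\begin{proposition}
Let $\Phi$ be an automorphism and $f\in\calS(K^2)$.
\begin{enumerate}
\item[(a)] $\Lambda(f^0,\Phi)\equiv|j|X^{-\delta}g^{P(0),\delta}$ for some $g\in L^1(K)$, where $\int g=\int f$ if $\Phi$ is separable and $g=0$ if not.
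\item[(b)] If $h(x,y)=f^0(c(x))$ for a polynomial map $c:F\to F^2$, then $\Lambda(h,\Phi)\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inner integrals exist by \eqref{eq:curve}. In (b), if $c$ is constant or $P\in F[x]$, the integrand does not depend on $s$, and $\Lambda=0$. So in (b) we may assume that $c$ is non-constant and that $P$ has positive degree and constant leading coefficient in $y$.

\emph{Step 1: the case $F=K$.} Part (a) is the usual Fubini theorem. Part (b) follows from lemma \ref{lem:pf}(iv), because
\[\int\Lambda(p)\varphi(\epsilon H(p))\,dp=|j|\iint f(c(x))\,\varphi\bigl(\epsilon H(P(x,y))\bigr)\,dx\,dy.\]

\emph{Step 2: for $d\ge2$, (a) implies (b).} For fixed $p$, let $A(s)$ be the first component of $\Phi^{-1}(s,p)$. A ball is active for $c\circ A$ exactly when it lies, under $A$, over a ball active for $c$. By \eqref{eq:curve} we may therefore replace $h$ by a function $g_1^{a,\g}(x)$ with $g_1\in\calS(K)$.

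Fix a ball $J$. The coordinate $y$ is bounded on the set where $x\in a+t(\g)\OO$ and $P\in J$. So $\Lambda|_J$ is unchanged when $h$ is multiplied by $g_2^{0,\lambda}(y)$, where $g_2$ is a cutoff and $\lambda$ is sufficiently negative. After an affine change of $x$ and $y$, part (a) applies to the product. As $P$ involves $y$, we can take $\lambda$ so negative that the height of the lift in (a) is less than that of $J$. That lift is then constant on $J$. Hence $\Lambda$ is constant on almost all classes of $J$, with density in $\calN(K)\otimes R$.

\emph{Step 3: preparation for the inductive step.} Assume (a) and (b) over $E$; we shall prove (a) over $F$. For a function $k$ on $E$, let $k^\uparrow$ be its lift to $\OO'$, extended by zero. Lifting preserves the densities at preimages of balls of $E$, and gives constant densities elsewhere. (If $E=K$, the density at $\OO'$ is $k$.) So it sends $\calN(E)$ into $\calN(F)$ and preserves the integrals \eqref{eq:curve}.

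We consider two types of function on $F^2$:
\[\text{I: }\ h=f^0;\qquad\qquad\text{II: }\ h(x,y)=f^0(c(x))\,\one_{\OO'\times\OO'}(x,y),\quad c\in\OO'[x]^2.\]
Each is lifted from a function $\tilde h$ on $E^2$ of the kind in (a), respectively (b). For type II the inner integral is given by \eqref{eq:curve}, restricted to the balls $a+t(\g)\OO$ for which $\Phi^{-1}(a+t(\g)T,p)$ has coefficients in $\OO'$. Indeed, on any other ball the indicator vanishes on almost all classes.

Translating $S$ and $P$ and scaling them by powers of $\pi$ affects none of our assertions. We may thus \emph{normalise} $\Phi$ so that $S$ and $P$ lie in $\OO'[x,y]$ and have non-constant reductions. Then $j\in\OO'$. We note:
\begin{equation}\label{eq:stall}
\text{if $h$ has type II and $\tilde P\in E[x]$, then $\Lambda(h,\Phi)=0$.}
\end{equation}
For on any of the balls just described, $\tilde P(\tilde x(T))$ is constant. Hence $\tilde x(T)$ is constant, and the ball is not active.

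By lemma \ref{lem:coord}, choose $\sigma$ so that $P'=P\circ\sigma$ reduces to a non-constant $H(y)\in E[y]$. For $v\in E$, choose a lift $\check v\in\OO'$, and call $\OO'\times(\check v+\pi\OO')$ the \emph{tube} of $v$. Splitting $h\circ\sigma$ among the tubes gives
\[\Lambda(h,\Phi)=\sum_{v\in E}\Lambda_v.\]
Here $\Lambda_v$ is supported on the $p\in\OO'$ with $\tilde p=H(v)$, so the sum is finite on each coset of $\pi\OO'$. Moreover $\Lambda_v=\Lambda(h_v,\Phi_v)$, where $\Phi_v(x,y)=\Phi\sigma(x,\check v+\pi y)$, and $h_v(x,y)=h\sigma(x,\check v)\one_{\OO'\times\OO'}$ has type II.

\emph{Step 4: tubes with $H'(v)\ne0$.} Fix $p$ with $\tilde p=H(v)$, and write $(x(s),y(s))=(\Phi\sigma)^{-1}(s,p)$. By Hensel's lemma, over $F$ and over every finite extension, $x(s)$ is a bijection from the set of $s$ landing in the tube onto the ring of integers. Take one such $s_0\in F$. Choose $\lambda$ in a finite extension so that $(x,y)(s_0+\lambda T)$ is integral with non-constant reduction.

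The second component reduces to the constant $v$, because $H$ of it is constant. So $x(s_0+\lambda T)$ has non-constant reduction. It is injective on integral $T$, and its derivative $\lambda\,\partial_yP'/j$ does not vanish there. Counting the integral roots of $x(s_0+\lambda T)-x(s_0)$ shows that the reduction has degree $1$. Thus $\lambda/j$ is a unit, and we may take $\lambda=j$.

It follows that the $s\in F$ landing in the tube form the set $s_0+j\OO'$, and that $x(s_0+jT)$ reduces to $\tilde x(s_0)+H'(v)T$. By \eqref{eq:affine},
\[\Lambda_v(p)=|j|\,|H'(v)|^{-1}\Lambda'(v),\qquad\text{where }\Lambda'=\Lambda(\tilde h,\tilde\sigma^{-1})\text{ is computed over }E.\]
Consequently
\begin{equation}\label{eq:split}
\Lambda(h,\Phi)=|j|\,(H_*\Lambda')^\uparrow+\sum_{H'(v)=0}\Lambda_v.
\end{equation}

If each $\Lambda_v$ in the last sum lies in $\calN(F)$, so does the sum. This is clear if $H'\ne0$. If $H'=0$, the sum is still finite on any ball inside a coset of $\pi\OO'$. On any other ball it vanishes on almost all classes, because it is supported over $H(E)$; here we use lemma \ref{lem:push}, or the fact that $H(K)$ is null if $E=K$.

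\emph{Step 5: $\Lambda(h,\Phi)\equiv0$ for type II.} We use induction on the $\pi$-adic order of $j$, for normalised $\Phi$. By (b) over $E$, the first term of \eqref{eq:split} lies in $\calN(F)$. Let $H'(v)=0$. Then
\[P'(x,\check v+\pi y)\in P'(0,\check v)+\pi P_1(x)+\pi^2\OO'[x,y]\]
for some $P_1\in x\,\OO'[x]$. If $\tilde P_1\ne0$, then $\Lambda_v=0$ by \eqref{eq:stall}. Otherwise, normalising $\Phi_v$ divides its Jacobian $\pi j$ by at least $\pi^2$, and the inductive hypothesis gives $\Lambda_v\equiv0$. The second case cannot occur if $j$ is a unit of $\OO'$, so this also starts the induction.

\emph{Step 6: type I.} By step 5 and \eqref{eq:split}, $\Lambda(f^0,\Phi)\equiv|j|(H_*\Lambda')^\uparrow$. Write the second component of $\tilde\sigma^{-1}$ as $Y=Y(0)+t(\g)Y_0$, where $Y_0$ is integral with $\res Y_0\ne0$. By (a) over $E$, we have $\Lambda'\equiv X^{-\g}g_1^{Y(0),\g}$, where $\int g_1=\int f$ if $d\res Y_0\ne0$, and $g_1=0$ if not.

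Since $\tilde P=H(Y)$, the ball $I$ with centre $Y(0)$ and height $\g$ lies over the ball with centre $\tilde P(0)$ and height $\delta$, and $\res P_0=H_I(\res Y_0)$. Formula \eqref{eq:push}, which is trivially true when $E=K$, now gives the congruence in (a) with $g=(H_I)_*g_1$. Finally, $d\res P_0\ne0$ exactly when $H_I'\ne0$ and $d\res Y_0\ne0$. In that case $\int g=\int f$, and otherwise $g=0$.
\end{proof}

\subsection{Three variables}

The failure in three variables is not a defect of our particular extension, and it occurs in every characteristic.

\begin{proposition}
Let $g$ be the characteristic function of the integers of $K$, or the standard Gaussian if $K$ is archimedean. Put
\[h(x,y,z)=g^0(x)\,g^0(y)\,g^0\bigl(z-t_2^{-2}x^2(y^2-t_2)\bigr),\]
and let $z\in\OO$ satisfy $|\res z|\le1$. Then $x\mapsto h(x,y,z)$ lies in $\calL(F,\psi)$ for every $y$. But $y\mapsto\int^Fh(x,y,z)\,dx$ is not in the domain of any linear extension of Morrow's integral which satisfies \eqref{eq:affine}.
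\end{proposition}

\begin{proof}
For $y\notin\OO$ the function of $x$ is zero. For $y\in\mm=t_2\OO$, the element $y^2-t_2$ generates $\mm$. The function of $x$ is then a multiple of $\one_\mm$, which has integral $0$. For $y\in\OO^\times$ it is the lift to $t_2\OO$ of $u\mapsto g(\res y)g(\res z-\res y^2u^2)$. Hence the inner integral is a non-zero multiple of $k^0(y)$, where $k(v)=g(v)/|v|$ and $k(0)=0$.

If $k^0$ could be integrated, \eqref{eq:affine} would give $|t_1|k^0(t_1y)-k^0(y)$ the integral $0$. But this is the lift of $(g(\res t_1v)-g(v))/|v|$, which is Haar integrable with positive integral.
\end{proof}

\section{Further work}

Two questions remain for fields which are not higher local fields. If $m\notin2\Gamma$, we have proved analytic continuation but no functional equation, since the Gaussian terms depend on sequences approaching the missing ball. Also, theorem \ref{thm:fub} has a meaning over any henselian $F$, whereas our proof uses a tower of discrete valuations.

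\appendix
\section{Finite parts on a local field}

\begin{proof}[Proof of lemma \ref{lem:pf}]
(i) For integrable $g$, use dominated convergence. An affine substitution moves $a$, multiplies $\epsilon$ by a constant, and multiplies the integral by $|\alpha|^{-1}$.

(ii) The cut-off integral is the value of the distribution $\hat g$ on
\[v\mapsto\res\psi(-av)\,|\epsilon|^{-1}\hat\varphi(-v/\epsilon).\]
These functions form an approximate identity, and away from $0$ they tend to zero in the Schwartz--Bruhat topology. So the integral tends to $\hat g(0)$.

(iii) Non-trivial additive characters are covered by (ii). For the constant $1$, the cut-off integral is a multiple of $|\epsilon|^{-1}$. For $\w(u)|u|^{-1}$ it is $\w(\epsilon)^{-1}B(\epsilon a)$, where
\[B(b)=\int\w(v)|v|^{-1}\varphi(v-b)\,dv\]
is smooth. If $K$ is non-archimedean, $B$ is constant near $0$. Otherwise Taylor's theorem expresses the integral, up to $o(1)$, as a finite combination of $\w(\epsilon)^{-1}$ times monomials in $\epsilon$ and its complex conjugate. In both cases the quasi-characters of $\epsilon$ which occur are non-trivial, so an averaging operator kills them.

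(iv) We may assume $H=y^e+a_1(x)y^{e-1}+\dots+a_e(x)$. Choose a compact $\Theta\subset K^\times$, finite if $K$ is archimedean, such that every $\epsilon$ has the form $\theta\lambda^e$ with $\theta\in\Theta$. Put
\[B(\theta,b)=\int\varphi\bigl(\theta(y^e+b_1y^{e-1}+\dots+b_e)\bigr)\,dy.\]
This is smooth in $b$. It is also bounded, even with $|\varphi|$ in place of $\varphi$, since the integrand is supported within a bounded distance of the roots. The integral in question therefore converges absolutely, and it equals
\[|\lambda|^{-1}\int g(x)\,B\bigl(\theta,\lambda a_1(x),\dots,\lambda^ea_e(x)\bigr)\,dx.\]

If $K$ is non-archimedean, this is $|\lambda|^{-1}B(\theta,0)\int g$ for small $\lambda$, uniformly in $\theta$. If $K$ is archimedean, first translate $y$ so that $a_1=0$. Up to $O(\|b\|^2)$, uniformly in $b$, the function $B$ is real-affine in $b$. So up to $o(1)$ the integral is a multiple of $|\lambda|^{-1}$ when $K=\mathbb R$. When $K=\C$ it is a combination of $|\lambda|^{-1}$, $\lambda^2/|\lambda|$ and $|\lambda|/\lambda^2$, where $|\cdot|$ is the normalised absolute value. These are non-trivial quasi-characters of $\lambda$, independent of $\theta$. A single averaging operator, made of translations by $e$-th powers, kills them all.
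\end{proof}

\end{document}
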